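\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\hb}{\boldsymbol{h}}
\newcommand{\kb}{\boldsymbol{k}}
\newcommand{\wb}{\boldsymbol{w}}
\newcommand{\xb}{\boldsymbol{x}}
\newcommand{\yb}{\boldsymbol{y}}
\newcommand{\zb}{\boldsymbol{z}}
\newcommand{\uu}{\underline{u}}
\newcommand{\vv}{\underline{v}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ent}{\mathsf{h}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A Short Proof of the Pre-Log Formula for Block-Stationary
Gaussian Fading Channels with a Peak Power Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
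We consider the noncoherent capacity of a single-antenna channel with
block-stationary Gaussian fading and peak-limited inputs. Chen and
Veeravalli showed that its pre-log is the average nullity of the matrix
spectral density of the fading, divided by the block length. We give a
short, self-contained proof of this theorem in full generality. The proof
rests on one observation: raising an input symbol to peak power multiplies
the determinant of the output covariance matrix by at least one, and by at
most the factor that would apply if the fading were memoryless. The first
estimate gives achievability and the second gives the converse. The
resulting bounds hold for every codeword length, every SNR and every fading
correlation, and they differ by $\log\log\mathsf{SNR}+O(1)$.
\end{abstract}

\section{Introduction}

When the receiver does not know the fading, the growth of capacity at high
signal-to-noise ratio (SNR) is governed by the way the fading is correlated
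in time. The first-order measure of this growth is the \emph{pre-log}, the
limiting ratio of capacity to the logarithm of the SNR.

The pre-log was first found for two families of Gaussian models. If the
fading is independent across blocks of $T$ symbols, it equals $1-1/T$ when
the fading is constant in each block \cite{MH99,ZT02}, and $1-Q/T$ when the
covariance matrix of a block has rank $Q$ \cite{LV04}. If the fading is
stationary from symbol to symbol and the input is peak-limited, it equals
the fraction of frequencies at which the spectral density vanishes
\cite{L05}. The \emph{block-stationary} model of \cite{LV04} contains both
families. Chen and Veeravalli \cite[Theorem 1]{CV07} determined its pre-log
under a peak power constraint, and their theorem is the subject of this
paper.

Their proof is organized around predicting the fading from its noisy past.
The lower bound uses an interleaved training scheme adapted from
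\cite{ET06}, a convergence argument for conditional mutual informations,
and an estimate from \cite{L05} for channels with partial side information.
The upper bound reveals the noisy past to the receiver, passes to a
sufficient statistic, and invokes the double-logarithmic bound of
\cite{LM03} for memoryless fading. The prediction errors from the $T$
positions in a block are then reassembled into a determinant. Shorter
arguments are known for parts of the theorem. Koch and Lapidoth \cite{KL10}
proved the lower bound for $T=1$ without training, and Durisi and
B\"olcskei \cite{DB11} gave simplified proofs for block-independent fading
of rank one or of full rank.

Here we work with the determinant from the start. Both capacity bounds
follow from a two-sided comparison (Lemma~\ref{lem:det}), proved by changing
one input symbol at a time. Neither bound needs training, side information,
an infinite past, or an earlier capacity estimate. Block stationarity enters
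only at the last step, through Szeg\H{o}'s classical determinant formula.
That formula is also used in \cite{CV07}, where it is quoted. We include a
proof so that the argument can be checked in full.

\begin{remark}
Several ingredients are not new. The lower bound is a streamlined form of
the argument in \cite{KL10}, which uses the same input distribution and the
left inequality of Lemma~\ref{lem:det}, following Deng and Haimovich
\cite{DH04}. Factoring such determinants into conditional variances is
standard; see, e.g., \cite{SH05}. The $\log\log$ term goes back to
\cite{TE97,LM03}, and up to the form of this term our upper bound has the
same limiting value as those in \cite{L05,CV07}. Our contribution is the
direct derivation of the converse, from the right inequality of
Lemma~\ref{lem:det} and a coarse quantization of the input power, and the
resulting short proof of the whole theorem.
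\end{remark}

\section{Notation and System Model}

\subsection{Notation}
Random quantities are set in boldface, and $\xb^n$ stands for the column
vector with entries $\xb_1,\dots,\xb_n$. We write $\dagger$ for conjugate
transpose, $I_n$ for the identity matrix, $\var(\cdot|\cdot)$ for the error
covariance of the conditional mean, $\ent(\cdot)$ for differential entropy,
$\mu$ for Lebesgue measure on $[-\pi,\pi]$, and $\gamma$ for Euler's
constant. Logarithms are natural, and $\rho>0$ denotes the SNR.

\subsection{System Model}
The model is that of \cite{CV07}:
\begin{equation}\label{eq:channel}
\yb_t=\hb_t\xb_t+\zb_t,\qquad |\xb_t|^2\le\rho .
\end{equation}
The input, the fading $\{\hb_t\}$ and the noise $\{\zb_t\}$ are independent,
and the noise is i.i.d.\ $\mathcal{CN}(0,1)$. The fading is a circularly
symmetric Gaussian process with $\hb_t\sim\mathcal{CN}(0,1)$. Its blocks
$\underline{\hb}_k=(\hb_{kT+1},\dots,\hb_{kT+T})^\top$ form a stationary
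ergodic sequence with matrix spectral density $S(e^{j\omega})$. That is, $S$
is integrable and positive semidefinite, and
\[
R(i)\triangleq\E\,\underline{\hb}_k\underline{\hb}_{k-i}^\dagger
=\frac1{2\pi}\int_{-\pi}^{\pi}S(e^{j\omega})e^{j\omega i}\,d\omega .
\]
Let $G_n$ be the covariance matrix of $\hb^n$. It has unit diagonal and may
be singular.

As in \cite{CV07}, let $\Sigma(\rho)=\var(\wb^T|\{\wb_t\}_{t\le0})$ be the
error covariance in predicting one block of the noisy fading
$\wb_t=\hb_t+\rho^{-1/2}\zb_t$. Szeg\H{o}'s formula, in the matrix form of
\cite{WM57}, states that
\begin{equation}\label{eq:szego}
\log\det\Sigma(\rho)
=\lim_{m\to\infty}\frac1m\log\det\left[G_{mT}+\rho^{-1}I_{mT}\right]
=\frac1{2\pi}\int_{-\pi}^{\pi}
\log\det\left[S(e^{j\omega})+\rho^{-1}I_T\right]d\omega .
\end{equation}

Section~\ref{sec:main} derives the capacity bounds and deduces the pre-log
formula from them. Section~\ref{sec:concl} concludes the paper, and the
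Appendix proves \eqref{eq:szego}.

\section{Asymptotic Capacity at High SNR}\label{sec:main}

We start from the same expression for capacity as \cite{CV07}, namely
\[
C(\rho)=\lim_{n\to\infty}C_n(\rho),\qquad
C_n(\rho)=\frac1n\sup I(\xb^n;\yb^n),
\]
where the supremum is over all input distributions that obey the peak
constraint. Given $\xb^n=x^n$, the output is circularly symmetric Gaussian
with covariance matrix
\[
K(x^n)=I_n+XG_nX^\dagger,\qquad X=\diag(x_1,\dots,x_n).
\]
Hence
\begin{equation}\label{eq:mi}
I(\xb^n;\yb^n)=\ent(\yb^n)-n\log(\pi e)-\E\log\det K(\xb^n),
\end{equation}
and all terms are finite because the input is bounded.

\subsection{Lower Bound and Upper Bound}

We first compare the determinant in \eqref{eq:mi} with its value at peak
power.

\begin{lemma}\label{lem:det}
If $|x_t|^2\le\rho$ for $t=1,\dots,n$, then
\begin{equation}\label{eq:det}
1\;\le\;\frac{\det(I_n+\rho G_n)}{\det K(x^n)}
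\;\le\;\prod_{t=1}^n\frac{1+\rho}{1+|x_t|^2}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Send the deterministic input $x^n$ and fix $t$. Let $K'$ be the covariance
matrix of the other outputs $\{\yb_s\}_{s\ne t}$, and let
$v=\var(\hb_t|\{\yb_s\}_{s\ne t})\in[0,1]$. Neither $K'$ nor $v$ depends on
$x_t$. By the Schur complement formula,
\[
\det K(x^n)=\var(\yb_t|\{\yb_s\}_{s\ne t})\det K'=(1+v|x_t|^2)\det K' .
\]
Replacing $x_t$ by $\sqrt\rho$ therefore multiplies the determinant by
$(1+v\rho)/(1+v|x_t|^2)$. This factor is nondecreasing in $v$, so it lies
between $1$ and $(1+\rho)/(1+|x_t|^2)$. Making the replacement for
$t=1,\dots,n$ in turn changes $K(x^n)$ into $I_n+\rho G_n$, which proves
\eqref{eq:det}.
\end{IEEEproof}

\begin{proposition}\label{prop:bounds}
For every $n\ge1$ and $\rho>0$,
\begin{equation}\label{eq:bounds}
-1-\gamma\;\le\;C_n(\rho)+\frac1n\log\det\left[G_n+\rho^{-1}I_n\right]
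\;\le\;1+\log\left(1+\rho^{-1}\right)+\log\bigl(1+\log(1+\rho)\bigr).
\end{equation}
\end{proposition}

\begin{IEEEproof}
For the lower bound, let the inputs be i.i.d.\ and uniform on the disc
$|x|^2\le\rho$. Given $(\hb^n,\zb^n)$, the outputs are independent and
uniform on discs of area $\pi\rho|\hb_t|^2$. Since
$\E\log|\hb_t|^2=-\gamma$,
\[
\ent(\yb^n)\ge\ent(\yb^n|\hb^n,\zb^n)=n\log(\pi\rho)-n\gamma .
\]
Inserting this and the left inequality of \eqref{eq:det} into \eqref{eq:mi}
gives
\begin{equation}\label{eq:lower}
I(\xb^n;\yb^n)\ge n(\log\rho-1-\gamma)-\log\det(I_n+\rho G_n).
\end{equation}

For the upper bound, take any admissible input and put
$\kb_t=\lfloor\log(1+|\xb_t|^2)\rfloor$. This integer takes at most
$N=1+\log(1+\rho)$ values, so $I(\kb_t;\yb_t)\le\log N$. Also,
$\E(|\yb_t|^2\,|\,\kb_t)=\E(1+|\xb_t|^2\,|\,\kb_t)\le e^{1+\kb_t}$. Because
the Gaussian law maximizes entropy for a given second moment,
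\[
\ent(\yb_t)=I(\kb_t;\yb_t)+\ent(\yb_t|\kb_t)
\le\log N+\log(\pi e)+1+\E\log(1+|\xb_t|^2).
\]
The right inequality of \eqref{eq:det} gives
\[
\E\log\det K(\xb^n)\ge\log\det(I_n+\rho G_n)-n\log(1+\rho)
+\sum_{t=1}^n\E\log(1+|\xb_t|^2).
\]
Insert both estimates into \eqref{eq:mi}, using
$\ent(\yb^n)\le\sum_t\ent(\yb_t)$. The terms that depend on the input
cancel, leaving
\begin{equation}\label{eq:upper}
I(\xb^n;\yb^n)\le n\bigl(\log(1+\rho)+1+\log N\bigr)-\log\det(I_n+\rho G_n).
\end{equation}
Since $\det(I_n+\rho G_n)=\rho^n\det[G_n+\rho^{-1}I_n]$, the bounds
\eqref{eq:lower} and \eqref{eq:upper} yield \eqref{eq:bounds}.
\end{IEEEproof}

\subsection{Asymptotic Analysis}

The outer terms of \eqref{eq:bounds} depend on neither $n$ nor the fading
correlation, so it remains only to take limits.

\begin{theorem}[Chen and Veeravalli {\cite[Theorem 1]{CV07}}]\label{th:main}
The capacity of the channel \eqref{eq:channel} satisfies
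\begin{equation}\label{eq:prelog}
\lim_{\rho\to\infty}\frac{C(\rho)}{\log\rho}
=\lim_{\rho\to\infty}\frac{-\log\det\Sigma(\rho)}{T\log\rho}
=\frac1{2\pi T}\sum_{i=0}^T(T-i)\,
\mu\bigl(\rank S(e^{j\omega})=i\bigr).
\end{equation}
\end{theorem}

\begin{IEEEproof}
Put $n=mT$ in \eqref{eq:bounds} and let $m\to\infty$. By \eqref{eq:szego},
\begin{equation}\label{eq:gap}
C(\rho)=-\frac1T\log\det\Sigma(\rho)+O(\log\log\rho),\qquad\rho\to\infty .
\end{equation}
It thus suffices to prove the second equality in \eqref{eq:prelog}. Let
$\lambda_1(\omega)\ge\dots\ge\lambda_T(\omega)\ge0$ be the eigenvalues of
$S(e^{j\omega})$. By \eqref{eq:szego} again,
\[
\frac{-\log\det\Sigma(\rho)}{T\log\rho}
=\frac1{2\pi T}\int_{-\pi}^{\pi}\sum_{l=1}^T
\frac{-\log(\lambda_l(\omega)+\rho^{-1})}{\log\rho}\,d\omega .
\]
The $l$th summand tends to $1$ if $\lambda_l(\omega)=0$ and to $0$
otherwise. For $\rho\ge e$ it lies in $[-\lambda_l(\omega),1]$, and
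$\sum_l\lambda_l=\tr S$ is integrable. By dominated convergence, the limit is
$\frac1{2\pi T}\int_{-\pi}^{\pi}(T-\rank S(e^{j\omega}))\,d\omega$, which is
the last expression in \eqref{eq:prelog}.
\end{IEEEproof}

\begin{remark}
Proposition~\ref{prop:bounds} uses no stationarity and holds for any
covariance matrix $G_n$ with unit diagonal. In particular, the error term in
\eqref{eq:gap} is uniform in $T$ and $S$. The nonuniform convergence to the
pre-log exhibited in \cite{CV07} therefore comes entirely from the term
$\log\det\Sigma(\rho)$.
\end{remark}

\subsection{Previous Results as Special Cases}

As observed in \cite{CV07}, the formulas recalled in the Introduction can be
read off from Theorem~\ref{th:main}.

\begin{example}\textsl{Independent Blocks.}
Here $S(e^{j\omega})=R(0)$ for all $\omega$, so the peak-limited pre-log is
$1-\rank R(0)/T$, in agreement with \cite{MH99,ZT02,LV04}.
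\end{example}

\begin{example}\textsl{Symbol-by-Symbol Stationary Fading.}
Here $T=1$ and $S$ is a scalar, so the pre-log is
$\mu(S(e^{j\omega})=0)/(2\pi)$, as found in \cite{L05}.
\end{example}

\section{Conclusion}\label{sec:concl}

We proved the pre-log formula of Chen and Veeravalli from one determinant
comparison, two entropy estimates and Szeg\H{o}'s formula. The comparison
controls the conditional output entropy from both sides. At every codeword
length and for every fading correlation, it places $C_n(\rho)$ within
$\log\log\rho+O(1)$ of $-\frac1n\log\det[G_n+\rho^{-1}I_n]$. The pre-log is
then obtained by counting the zero eigenvalues of the spectral density.

\appendix[Proof of Szeg\H{o}'s Formula]

Nothing in this appendix is new. We use the Jensen-type inequalities of
Berezin \cite{B72} and Lieb \cite{Li73}. Let $A_m=G_{mT}+\rho^{-1}I_{mT}$,
the covariance matrix of $\wb^{mT}$.

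By the Schur complement formula and block stationarity,
\[
\frac{\det A_{m+1}}{\det A_m}
=\det\var\bigl(\wb^T\,\big|\,\{\wb_t\}_{t=1-mT}^{0}\bigr).
\]
The conditional means converge in mean square as $m\to\infty$, so this ratio
tends to $\det\Sigma(\rho)\ge\rho^{-T}$. Taking logarithms and Ces\`aro
averages gives the first equality in \eqref{eq:szego}.

For the second, write $\langle\cdot\rangle$ for the average over
$\omega\in[-\pi,\pi]$, and put $F(\omega)=S(e^{j\omega})+\rho^{-1}I_T$. Let
$V(\omega)$ be the $mT\times T$ matrix with blocks $e^{jk\omega}I_T$,
$k=1,\dots,m$. Then
\[
A_m=\langle VFV^\dagger\rangle,\qquad
\langle VV^\dagger\rangle=I_{mT},\qquad V^\dagger V=mI_T .
\]
For a positive definite matrix $B$ and $a>0$, concavity of the scalar
logarithm gives, in the positive semidefinite order,
\begin{equation}\label{eq:tangent}
\log B\preccurlyeq(\log a-1)I+B/a .
\end{equation}

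Let $\{\uu_i\}$ be an orthonormal eigenbasis of $A_m$ with eigenvalues
$a_i$, and put $\vv_i=V^\dagger\uu_i$. Then
$\langle\vv_i^\dagger\vv_i\rangle=1$ and
$\langle\vv_i^\dagger F\vv_i\rangle=a_i$. So \eqref{eq:tangent} with $B=F$
and $a=a_i$ gives $\langle\vv_i^\dagger(\log F)\vv_i\rangle\le\log a_i$.
Summing over $i$ and using $\sum_i\vv_i\vv_i^\dagger=mI_T$, we obtain
\begin{equation}\label{eq:sz1}
\langle\log\det F\rangle\le\frac1m\log\det A_m .
\end{equation}

Next, put $F_m=V^\dagger A_mV/m$. If $\uu$ is a unit eigenvector of
$F_m(\omega)$ with eigenvalue $a$, then $V\uu/\sqrt m$ is a unit vector, and
\eqref{eq:tangent} with $B=A_m$ gives
$\frac1m\uu^\dagger V^\dagger(\log A_m)V\uu\le\log a$. Summing over an
orthonormal eigenbasis and averaging over $\omega$, we obtain
\begin{equation}\label{eq:sz2}
\frac1m\log\det A_m\le\langle\log\det F_m\rangle
\le\langle\log\det F\rangle+\bigl\langle\tr[F^{-1}(F_m-F)]\bigr\rangle ,
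\end{equation}
where the second step is the concavity of $\log\det$. Finally,
\[
F_m(\omega)=\rho^{-1}I_T
+\sum_{|i|<m}\Bigl(1-\frac{|i|}m\Bigr)R(i)e^{-j\omega i}
\]
is the Fej\'er mean of $F$, so it converges to $F$ entrywise in $L^1$. Since
$\|F^{-1}\|\le\rho$, the last term in \eqref{eq:sz2} tends to zero. Together
with \eqref{eq:sz1}, this proves the second equality in \eqref{eq:szego}.

\end{document}
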